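\documentclass{amsart}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[The largest number of centers]{Planar polynomial vector fields with the largest number of centers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study real planar vector fields whose components are polynomials of degrees at most $n$ and $m$, with $n\geq m\geq 1$. For $n>m$, we prove that the largest possible number of centers is $m(n+1)/2$ if $n-m$ is even and $mn/2$ if it is odd. For $n=m\geq 2$, we prove that the largest possible number of singular points with non-zero purely imaginary eigenvalues is $n(n+1)/2-1$. Hence the bound of Cima, Gasull and Ma\~nosas for the number of centers cannot be lowered by counting such points. We also find the largest number of hyperbolic sinks for every $n$ and $m$. It is $n(n+1)/2$ when $n=m$.
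\end{abstract}

\maketitle

\section{Introduction}\label{S1}

Centers of planar differential systems have been studied since the work of Poincar\'e \cite{Poi} and Dulac \cite{Dul}. Much of this study is local and seeks conditions for a given singular point to be a center. There is also a global question: how many centers can a polynomial system of given degrees have? Systems with many centers are of interest in Hilbert's sixteenth problem, since they are natural starting points for producing configurations of limit cycles \cite{Gas}.

Let $n\geq m\geq 1$ be integers. A vector field $X=(P,Q)$ on $\RR^2$, or the system
\[
\dot x=P(x,y),\qquad \dot y=Q(x,y),
\]
will be said to have \emph{type} $(n,m)$ if $P$ and $Q$ are real polynomials with $\deg P\leq n$ and $\deg Q\leq m$. A singular point of $X$ is a \emph{center} if it has a punctured neighborhood filled with periodic orbits. It is \emph{positive} if the Jacobian $J=P_xQ_y-P_yQ_x$ is positive there. A positive singular point is a \emph{linear center} if $\dv X=P_x+Q_y$ vanishes at it, and a (hyperbolic) \emph{sink} if $\dv X$ is negative at it. Thus a linear center has non-zero purely imaginary eigenvalues, and it is either a center or a weak focus.

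All these points have index $+1$. By B\'ezout's theorem and Khovanskii's estimate for the total index \cite{Kho}, their number is at most
\begin{equation}\label{B}
B(n,m):=\frac{m(m+1)}{2}+m\left\lfloor\frac{n-m}{2}\right\rfloor=
\begin{cases}
m(n+1)/2, & \text{if $n-m$ is even,}\\
mn/2, & \text{if $n-m$ is odd.}
\end{cases}
\end{equation}
In the other direction, the Hamiltonian systems $\dot x=f(y)$, $\dot y=g(x)$, where $f$ and $g$ have $n$ and $m$ simple real roots and suitable signs, have $\lfloor (nm+1)/2\rfloor$ centers. We know of no earlier example with more. The two numbers agree if $n-m$ is odd and differ by $\lfloor m/2\rfloor$ if it is even.

For $n=m\geq 2$, Cima, Gasull and Ma\~nosas proved that Hamiltonian systems have at most $\lfloor (n^2+1)/2\rfloor$ centers \cite{CGM2}. Using the Euler--Jacobi formula, they also proved that arbitrary systems have at most $B(n,n)-1=n(n+1)/2-1$ centers \cite{CGM1}. The exact maximum in this case is one of the problems in Gasull's list \cite{Gas}.

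In this paper we solve the problem for all unequal degrees, and we solve its linear version for equal degrees. We show that, for $n>m$, the upper bound \eqref{B} is attained by centers (Proposition \ref{darboux}). For $n=m\geq 2$, we construct vector fields with $n(n+1)/2-1$ linear centers (Proposition \ref{diagonal}), which is the largest possible number. The same constructions give vector fields with $B(n,m)$ sinks for every type. We do not determine the largest number of true centers when $n=m$ (see Remark \ref{open}).

Both the upper bounds and the construction for $n=m$ rest on interpolation at the singular points. For $n>m$ the examples have a first integral $e^{k(y)}h(x,y)$, where $h$ defines an arrangement of lines. The exponential factor creates centers in the unbounded regions of the arrangement. For $n=m$ there is no room for such a factor. We then use fields $(F,\eps G)$ with $\eps$ small, and place the zeros of $G$ at points where the curve $F=0$ has a horizontal tangent. This is the setting of the singular Hopf bifurcation \cite{KS}. The curve is a small perturbation of a union of conics and at most one line, in the manner of Harnack \cite{Har} and Brusotti \cite{Bru}.

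The upper bounds are recalled, with short proofs, in Section \ref{S2}. Section \ref{S3} contains the construction for unequal degrees and a consequence for limit cycles. The perturbation of reducible curves is carried out in Section \ref{S4}. In Section \ref{S5} we complete the construction for equal degrees and prove the main result, Theorem \ref{main}.

\subsection{Notation}
The space of real polynomials in $x,y$ of degree at most $k$ is denoted by $\cP_k$, with $\cP_k=0$ for $k<0$. Subscripts $x$ and $y$ denote partial derivatives. A finite set $Z\subset\RR^2$ \emph{imposes independent conditions} on $\cP_k$ if the evaluation map $\cP_k\to\RR^Z$ is onto.

\section{Preliminaries on positive singular points}\label{S2}

Fix a type $(n,m)$ and put $e=\lfloor (n+m)/2\rfloor-1$. Then $e\geq m-1$ and
\begin{equation}\label{dim}
\dim\cP_e-\dim\cP_{e-m}=\frac{m(2e+3-m)}{2}=B(n,m).
\end{equation}
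The next lemma is a form of the Euler--Jacobi argument of \cite{Kho,CGM1}. We prove it with the Bezoutian (see \cite{SS}), so that no genericity assumption is needed.

\begin{lemma}\label{indep}
Every finite set of positive singular points of a vector field of type $(n,m)$ imposes independent conditions on $\cP_e$.
\end{lemma}

\begin{proof}
For $z,w\in\RR^2$ let $A(z,w)=\int_0^1DX(w+t(z-w))\,dt$, so that
\[
X(z)-X(w)=A(z,w)(z-w).
\]
The polynomial $\Delta=\det A$ has total degree at most $n+m-2\leq 2e+1$. Therefore each of its monomials has degree at most $e$ in $z$ or in $w$.

Let $z_1,\dots,z_N$ be distinct positive singular points. Then $\Delta(z_i,z_i)=J(z_i)>0$. For $i\neq j$ the matrix $A(z_i,z_j)$ annihilates $z_i-z_j$, so $\Delta(z_i,z_j)=0$. Suppose that real numbers $c_i$ satisfy $\sum c_if(z_i)=0$ for all $f\in\cP_e$. Then
\[
0=\sum_{i,j}c_ic_j\Delta(z_i,z_j)=\sum_i c_i^2J(z_i),
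\]
and all the $c_i$ vanish.
\end{proof}

\begin{proposition}\label{upper}
A vector field $X$ of type $(n,m)$ has at most $B(n,m)$ positive singular points and at most $B(n,m)$ periodic orbits with pairwise disjoint interiors. In particular, it has at most $B(n,m)$ centers. If $n=m\geq2$, it has at most $B(n,n)-1$ linear centers.
\end{proposition}

\begin{proof}
If there is a positive singular point, then $Q\neq0$. Evaluation at the singular points vanishes on $Q\cdot\cP_{e-m}$, so the first bound follows from Lemma \ref{indep} and \eqref{dim}.

Given $N$ periodic orbits with disjoint interiors, choose a small regular value $c$ of the map $X:\RR^2\to\RR^2$. The field $X-c$ has index $1$ along each of these orbits. Hence it has a positive singular point inside each of them, and $N\leq B(n,m)$.

Finally, suppose that $n=m\geq 2$ and that there are $B(n,n)=\dim\cP_{n-1}$ linear centers. The polynomial $\dv X\in\cP_{n-1}$ vanishes at all of them, so it is zero by Lemma \ref{indep}. Then $X$ is Hamiltonian and its linear centers are centers. By \cite{CGM2}, a Hamiltonian field of degree $n$ has at most $(n^2+1)/2$ centers. Since $(n^2+1)/2<B(n,n)$, this is a contradiction.
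\end{proof}

\section{Vector fields with an exponential first integral}\label{S3}

In this section $n>m$. Choose $m+1$ lines
\[
\ell_i=x-a_iy-b_i=0,\qquad i=0,\dots,m,
\]
no two parallel and no three concurrent, with all their crossings in the half-plane $y<0$. Put $h=\ell_0\cdots\ell_m$ and $d=n-m-1$. For $\lambda>0$ define
\[
\kappa(y)=\prod_{j=1}^{d}(j-y),\qquad k(y)=\lambda\int_0^y\kappa(t)\,dt,\qquad H=e^{k(y)}h(x,y),
\]
where $\kappa=1$ if $d=0$. The vector field
\begin{equation}\label{field}
X=e^{-k}\,(H_y,-H_x)=\bigl(h_y+\lambda\kappa(y)h,\,-h_x\bigr)
\end{equation}
has type $(n,m)$. Every non-degenerate local extremum of $H$ is both a center and a linear center of $X$.

The first half of the next proof adapts the usual concavity argument for products of linear functions (see \cite{Var}).

\begin{proposition}\label{darboux}
If $\lambda$ is large, then $H$ has $B(n,m)$ non-degenerate local extrema outside the lines $\ell_i=0$. Hence the field \eqref{field} has $B(n,m)$ centers.
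\end{proposition}

\begin{proof}
It is enough to find $B(n,m)$ non-degenerate local maxima of
\[
W=\log|H|=k(y)+\sum_{i=0}^m\log|\ell_i|.
\]

None of the lines is horizontal, so the two lines through a crossing bound a sector that opens downwards. Let $R$ be the region of the arrangement that lies in this sector and has the crossing as a vertex. The crossing is the unique highest point of $\overline R$. Thus we obtain $m(m+1)/2$ different convex regions, all contained in $y<0$.

For $y\leq0$ we have $k''\leq0$ and $k(y)\leq\lambda\kappa(0)y$, with $\kappa(0)>0$. The Hessian of $\sum\log|\ell_i|$ is negative definite, and so is that of $W$ on $R$. Moreover, $W\to-\infty$ at the boundary of $R$. The same holds at infinity in $R$, because $|x|=O(1+|y|)$ there. Therefore $W$ has a non-degenerate maximum in each of these regions.

Now let $j$ be odd with $1\leq j\leq d$, so that $\kappa(j)=0$ and $\kappa'(j)<0$. The polynomial $h(x,j)$ has $m+1$ simple real roots. Between two consecutive roots, $\log|h(x,j)|$ has a maximum $\xi$ with negative second derivative. The critical points of $W$ are the solutions of
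\[
\frac{h_x}{h}=0,\qquad \kappa(y)+\frac1\lambda\,\frac{h_y}{h}=0.
\]
For $1/\lambda=0$ the point $(\xi,j)$ is a simple solution, so there is a nearby solution for large $\lambda$. At this solution, as $\lambda\to\infty$, the entry $W_{xx}$ has a negative limit, $W_{xy}$ is bounded and $W_{yy}\to-\infty$. It is therefore a non-degenerate maximum.

There are $m$ values of $\xi$ for each $j$, and $\lfloor (n-m)/2\rfloor$ values of $j$. These maxima lie in $y>0$, so they differ from the previous ones. The total is given by \eqref{B}.
\end{proof}

\begin{remark}\label{example}
The first type for which the two bounds in Section \ref{S1} differ, with $n>m$, is $(4,2)$. An explicit example is
\[
\dot x=h_y-2yh,\qquad \dot y=-h_x,\qquad h=(x^2-y^2)(x-1).
\]
Here $-y^2+\log|h|$ is strictly concave on each of the seven regions of $h\neq0$. It attains a maximum on all of them except the leftmost and the rightmost. So this system has five centers, whereas the systems $\dot x=f(y)$, $\dot y=g(x)$ of the same type have at most four.
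\end{remark}

\begin{corollary}\label{cycles}
If $n\geq m+2$, the largest number of limit cycles with pairwise disjoint interiors of a vector field of type $(n,m)$ is $B(n,m)$.
\end{corollary}

\begin{proof}
The upper bound is Proposition \ref{upper}. Let $p_i$ be the centers found in Proposition \ref{darboux}. By Lemma \ref{indep} there is $b\in\cP_e$ with $b(p_i)=-H(p_i)$ for all $i$. Since $m+1\leq n-1$ and $e\leq n-1$, for each $\delta>0$ there is $A\in\cP_n$ with
\[
A_x=-xh_x+\delta b.
\]

Consider $X+\eps(A,0)$, and let $D$ be the disc bounded by an oval $H=c$ around $p_i$. By the Poincar\'e--Pontryagin formula (see \cite{CL}), the change of $H$ after one turn near this oval is $\pm\eps M(D)+O(\eps^2)$. The sign depends only on $i$, and
\[
M(D)=\iint_De^kA_x\,dx\,dy=\iint_D(H-c)\,dx\,dy+\delta\iint_De^kb\,dx\,dy.
\]
The first integral on the right has the sign of $H(p_i)$, because $p_i$ is a maximum of $|H|$. It is $o(\operatorname{area}D)$ as $D$ shrinks to $p_i$.

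Fix pairwise disjoint closed discs $D_i$ of this kind. Take $\delta$ so small that each $M(D_i)$ has the sign of $H(p_i)$. On sufficiently small discs around $p_i$, the function $M$ has the opposite sign. For small $\eps\neq0$, the displacement function therefore changes sign between two ovals around each $p_i$. Being analytic, it has an isolated zero there, which gives a limit cycle.
\end{proof}

\section{Perturbation of marked arrangements}\label{S4}

From now on $n=m\geq2$. A \emph{fold} of a polynomial $F$ is a point where
\[
F=F_x=0\quad\text{and}\quad F_yF_{xx}\neq0.
\]
A \emph{Hopf point} of a pair $(F,G)$ is a fold of $F$ where $G=0$ and $F_yG_x<0$. It is a positive singular point of the field $(F,G)$. Our aim is to obtain pairs with many Hopf points from reducible curves.

A \emph{standard hyperbola} is the zero set of a polynomial
\begin{equation}\label{hyp}
(x-ay-b)^2-4\alpha^2(y^2-1),\qquad \alpha\neq0.
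\end{equation}
It is parametrized by $u\in\RR\setminus\{0\}$ through
\begin{equation}\label{par}
y=\tfrac12(u+u^{-1}),\qquad x=ay+b+\alpha(u-u^{-1}).
\end{equation}
Its folds are the points $u=\pm1$, at heights $y=\pm1$. A \emph{marking} of a standard hyperbola is a function
\begin{equation}\label{mark}
\varphi=\lambda\,\frac{(u-u')(u-u'')}{u},\qquad \lambda>0,\quad 1<u'<u''.
\end{equation}
By \eqref{par}, both $u$ and $u^{-1}$ are restrictions of elements of $\cP_1$, so we regard $\varphi$ as an element of $\cP_1$. Notice that $y\varphi>0$ at both folds. Also, the derivative $d\varphi/dy$ along the curve is positive at $u=u''$. A \emph{marking} of a non-horizontal line is a function $\varphi=\lambda(y-c)$ with $\lambda>0$.

A \emph{marked arrangement} $C$ is a union of marked standard hyperbolas and at most one marked line, with the following properties: any two components $C_i$ and $C_j$ meet at $\deg C_i\cdot\deg C_j$ distinct real points, all these points lie in $y>1$, and no three components meet. The intersection points are then nodes of $C$ with no horizontal branch. A node in $C_i\cap C_j$ is called
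\begin{itemize}
\item[(a)] \emph{ordinary}, if $\varphi_i+\varphi_j\neq0$ at it;
\item[(b)] \emph{special}, if $\varphi_i=\varphi_j=0$ and $d\varphi_i/dy+d\varphi_j/dy>0$ at it, each derivative being taken along the corresponding component.
\end{itemize}
We say that $C$ is \emph{admissible} if every node is ordinary or special. A component contains at most two special nodes, since these are zeros of its marking.

Let $C$ have degree $n$, and let $F_i$ be the equation of $C_i$, written as in \eqref{hyp} for a hyperbola. We attach to $C$ the two elements of $\cP_n$
\begin{equation}\label{FG}
F=\prod_iF_i,\qquad G=\sum_i\varphi_i\,(F_i)_x\,\frac{F}{F_i}.
\end{equation}
They satisfy
\begin{equation}\label{onC}
G=\varphi_iF_x\quad\text{on } C_i.
\end{equation}

\begin{lemma}\label{interp}
The values of an element of $\cP_n$ at the folds and nodes of $C$, and its gradients at the special nodes, can be prescribed arbitrarily.
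\end{lemma}

\begin{proof}
We first treat the values, by induction on the number of components. Let $C_i$ be a component of degree $r\in\{1,2\}$. The restrictions of $\cP_n$ to $C_i$ are the polynomials in $y$ of degree at most $n$ if $r=1$, and the combinations of $u^{-n},\dots,u^n$ if $r=2$. So we can prescribe values at any $rn+1$ points of $C_i$. The number of folds and nodes on $C_i$ is $r(n-r)+2(r-1)\leq rn$. The remaining points are the folds and nodes of the union of the other components. By induction, their values can be adjusted by adding an element of $F_i\cdot\cP_{n-r}$.

Now let $\nu\in C_i\cap C_j$ be special. Choose $\mu\in\cP_1$ that is non-zero at $\nu$ and vanishes at the other special node of $C_i$, if there is one. The polynomial $\mu\,(F_i)_xF/F_i\in\cP_n$ vanishes at all folds and nodes. Its gradient vanishes at every special node other than $\nu$, and at $\nu$ it is a non-zero multiple of $\nabla F_j$. Exchanging $i$ and $j$ gives a non-zero multiple of $\nabla F_i$. These two vectors are independent, which finishes the proof.
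\end{proof}

\begin{proposition}\label{smooth}
Let $C$ be an admissible marked arrangement of degree $n$ with $f$ folds, $N_1$ ordinary nodes and $N_2$ special nodes. Arbitrarily close to the pair \eqref{FG}, there are pairs in $\cP_n\times\cP_n$ with at least $f+N_1+2N_2$ Hopf points.
\end{proposition}

\begin{proof}
We divide the proof into four steps.

\emph{Step 1: the folds of $C$.} Consider a fold on the hyperbola $C_i$ and put $U=F/F_i$. The tangent is horizontal there, so \eqref{onC} gives $G=0$ and $G_x=\varphi_iF_{xx}=2U\varphi_i$. Also $F_y=-8\alpha^2yU$. Hence
\[
-F_yG_x=16\alpha^2U^2y\varphi_i>0,
\]
and the fold is a Hopf point of $(F,G)$.

\emph{Step 2: the polynomial $G$ at a node.} Let $\nu$ be a node. Changes of coordinates $(x,y)\mapsto(x+ay+b,y+c)$ preserve the operator $\partial/\partial x$, the derivatives $d/dy$ along curves, and the value of $F_y$ wherever $F_x=0$. So they preserve folds and Hopf points. After such a change, $\nu$ is the origin and
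\[
F=\rho\,(x^2-\theta^2y^2)+\text{higher order terms},\qquad \rho\theta\neq0.
\]
Let $\varphi_\pm$ be the marking of the branch $x=\pm\theta y+O(y^2)$. On this branch $F_x=\pm2\rho\theta y+O(y^2)$. Comparing \eqref{onC} on the two branches, we get
\begin{equation}\label{first}
G(\nu)=0,\qquad G_x(\nu)=\rho\,\bigl(\varphi_+(\nu)+\varphi_-(\nu)\bigr).
\end{equation}
Thus $G_x(\nu)\neq0$ if $\nu$ is ordinary.

If $\nu$ is special, write $\varphi_\pm=\sigma_\pm y+O(y^2)$ on the branches. Then $G=\pm2\rho\theta\sigma_\pm y^2+O(y^3)$ on them. It follows that
\begin{equation}\label{second}
\nabla G(\nu)=0,\qquad G_{xy}(\nu)=\rho\,(\sigma_++\sigma_-),\qquad\text{where }\sigma_++\sigma_->0.
\end{equation}

\emph{Step 3: the perturbation of $F$.} By Lemma \ref{interp} there is $w\in\cP_n$ with $w(\nu)=\rho\theta^2$ at every node, where $\rho$ and $\theta$ depend on $\nu$. Put $F^s=F+s^2w$. Each fold of $F$ moves by $O(s^2)$ to a fold of $F^s$.

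Near a node, the substitution $x=s\xi$, $y=s\eta$ turns the equations $F^s=F^s_x=0$ into
\[
\xi^2-\theta^2\eta^2+\theta^2+O(s)=0,\qquad \xi+O(s)=0.
\]
For $s=0$, the point $(0,1)$ is a simple solution. We obtain an analytic arc $\tau_\nu(s)=(0,s)+O(s^2)$ such that $\tau_\nu(s)$ is a fold of $F^s$ for small $s\neq0$. Since $F^s=F^{-s}$, the point $\tau_\nu(-s)$ is a second fold of $F^s$. At these two points
\begin{equation}\label{Fy}
F^s_y(\tau_\nu(\pm s))=\mp2\rho\theta^2s+O(s^2).
\end{equation}

Take $s>0$. We select the folds of $F^s$ that come from folds of $F$, and both folds near each special node. Near an ordinary node $\nu$ we select the fold at which $F^s_y$ and $G_x(\nu)$ have opposite signs. This gives $f+N_1+2N_2$ points.

\emph{Step 4: the perturbation of $G$.} We look for $E^s\in\cP_n$ such that $G+E^s$ vanishes at all the selected points and $E^s_x(\nu)=0$ at every special node $\nu$. At a special node, replace the two evaluations at $\tau_\nu(\pm s)$ by the equivalent functionals
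\[
E\longmapsto\frac{E(\tau_\nu(s))+E(\tau_\nu(-s))}{2},\qquad
E\longmapsto\frac{E(\tau_\nu(s))-E(\tau_\nu(-s))}{2s}.
\]
As $s\to0$ they tend to $E(\nu)$ and $E_y(\nu)$, in the coordinates of Step 2. So the linear map defining our system tends to the surjective map of Lemma \ref{interp}. The right-hand sides are $O(s)$, by Step 1, \eqref{first} and \eqref{second}. Hence there is a solution with $E^s=O(s)$. Put $G^s=G+E^s$.

For small $s$, the selected points near the folds of $F$ and near the ordinary nodes are Hopf points of $(F^s,G^s)$, since $G^s_x$ keeps the sign of $G_x$ there. At a special node, the conditions $E^s=O(s)$ and $E^s_x(\nu)=0$ give $E^s_x(\tau_\nu(\pm s))=O(s^2)$. By \eqref{second},
\[
G^s_x(\tau_\nu(\pm s))=\pm\rho\,(\sigma_++\sigma_-)s+O(s^2).
\]
Together with \eqref{Fy}, this shows that at both folds
\[
-F^s_yG^s_x=2\rho^2\theta^2(\sigma_++\sigma_-)s^2+O(s^3)>0.
\]
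So both are Hopf points.
\end{proof}

\section{Vector fields that attain the bounds}\label{S5}

By Proposition \ref{smooth}, a special node gives one more Hopf point than an ordinary one. To reach the bound of Proposition \ref{upper}, we need a special node for each component after the first. We obtain them by placing a zero of each new marking at an unused zero of the previous one.

\begin{lemma}\label{chain}
For every $n\geq2$ there is an admissible marked arrangement $C$ of degree $n$ with
\[
f+N_1+2N_2=\frac{n(n+1)}2-1.
\]
Moreover, $C$ has a smooth point $p$, with $y(p)>1$, at which the marking $\varphi$ satisfies $\varphi=0$ and $d\varphi/dy>0$.
\end{lemma}

\begin{proof}
Start with one marked standard hyperbola, and let $p$ and $q$ be the zeros $u=u''$ and $u=u'$ of its marking.

Suppose that we have an admissible arrangement $C$ of $r$ hyperbolas with $r-1$ special nodes, in which $p$ is a smooth point. Suppose also that $C$ has a smooth point $q\neq p$, with $y(q)>1$, at which the marking vanishes. The horizontal line through $q$ meets each hyperbola transversally at two real points. Rotating it slightly about $q$, we get a non-horizontal line
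\[
L:\ x=ay+b
\]
that avoids $p$ and the nodes of $C$. It meets $C$ transversally at $2r$ distinct real points, all in $y>1$. We can now enlarge $C$ in two ways.

\emph{Case 1: adding a line.} Add $L$ with the marking $\lambda(y-y(q))$. This marking vanishes only at $q$. For large $\lambda$, the node $q$ is special and the other new nodes are ordinary.

\emph{Case 2: adding a hyperbola.} Let $u''>1$ satisfy $u''+1/u''=2y(q)$, and consider
\[
y=\tfrac12(u+u^{-1}),\qquad x=ay+b+\alpha\,(u-u^{-1}-u''+1/u'').
\]
For $\alpha=0$, this map covers the part $y>1$ of $L$ twice, without ramification. So the equation of $C$, as a function of $u$, has $4r$ simple positive zeros. They persist for small $\alpha\neq0$, and $u''$ is always one of them. We thus get a standard hyperbola that passes through $q$, avoids $p$, and meets $C$ at $4r$ distinct real smooth points in $y>1$.

Choose $u'\in(1,u'')$ different from the parameters of these points, and use the marking \eqref{mark}. Among the new nodes, it vanishes only at $q$, where its derivative $d\varphi/dy$ is a positive multiple of $\lambda$. For large $\lambda$, the node $q$ is special and the other new nodes are ordinary. The point $u=u'$ is a smooth point of the new arrangement, lies in $y>1$ and is a zero of the marking. It serves as $q$ in the next step.

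Repeating Case 2, we reach any even degree $n=2r$. The arrangement has $2r$ folds and $2r(r-1)$ nodes, of which $r-1$ are special. Hence
\[
f+N_1+2N_2=2r+2r(r-1)+(r-1)=\frac{n(n+1)}2-1.
\]
For $n=2r+1$ we finish with Case 1. It adds $2r$ nodes, one of them special, so the sum increases by $2r+1=n$, as required.
\end{proof}

\begin{proposition}\label{diagonal}
For every $n\geq2$ there is a vector field of type $(n,n)$ with $n(n+1)/2-1$ linear centers, and there is one with $n(n+1)/2$ sinks.
\end{proposition}

\begin{proof}
Put $N=n(n+1)/2-1$, and consider the pair \eqref{FG} of the arrangement in Lemma \ref{chain}. At $p$ we have $F=G=0$ and $F_x\neq0$. Differentiating \eqref{onC} along the curve gives
\[
F_xG_y-F_yG_x=F_x^2\,\frac{d\varphi}{dy}>0\quad\text{at }p.
\]
A singular point with these properties persists under small perturbations. By Proposition \ref{smooth} we may therefore replace $(F,G)$ by a nearby pair that has Hopf points $\tau_1,\dots,\tau_N$ and a further positive singular point $p$ with $F_x(p)\neq0$.

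By Lemma \ref{indep} there are $L_i\in\cP_{n-1}$ with $L_i(\tau_j)=\delta_{ij}$. For small $c\in\RR^N$ put $G^c=G+\sum c_iL_i$, and let $\tau_j(c)$ be the common zero of $F$ and $G^c$ near $\tau_j$. For $\eps>0$ it is a positive singular point of the field $(F,\eps G^c)$. The divergence there is
\[
T_j(c,\eps)=(F_x+\eps G^c_y)(\tau_j(c)).
\]
We have $T_j(0,0)=0$. Since $F_x(\tau_j)=0$ and $F_y(\tau_j)\neq0$, differentiating the equations $F=G^c=0$ at $c=0$ gives
\[
\frac{\partial\tau_j}{\partial c_i}=\Bigl(-\frac{\delta_{ij}}{G_x(\tau_j)},\,0\Bigr),
\qquad\text{and hence}\qquad
\frac{\partial T_j}{\partial c_i}(0,0)=-\frac{F_{xx}(\tau_j)}{G_x(\tau_j)}\,\delta_{ij}.
\]
This matrix is invertible. By the implicit function theorem, for all small $\eps>0$ and small $t\in\RR$ there is a small $c$ with $T_j(c,\eps)=t$ for every $j$.

The choice $t=0$ gives $N$ linear centers. Now take $t\neq0$ with the sign of $F_x(p)$. The divergence then has this same sign at the $N$ points $\tau_j(c)$ and at the singular point near $p$. After reversing time if necessary, these $N+1$ points are sinks.
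\end{proof}

Combining the two constructions with the upper bounds, we obtain our main result.

\begin{theorem}\label{main}
Let $n\geq m\geq1$. Put $B(n,m)=m(n+1)/2$ if $n-m$ is even and $B(n,m)=mn/2$ if it is odd. Among the real planar polynomial vector fields $(P,Q)$ with $\deg P\leq n$ and $\deg Q\leq m$:
\begin{itemize}
\item[(1)] If $n>m$, the largest number of centers is $B(n,m)$.
\item[(2)] The largest number of singular points with non-zero purely imaginary eigenvalues is
\[
\begin{cases}
B(n,m), & \text{if $n>m$ or $n=m=1$,}\\[2pt]
\dfrac{n(n+1)}2-1, & \text{if $n=m\geq2$.}
\end{cases}
\]
\item[(3)] The largest number of hyperbolic sinks is $B(n,m)$.
\end{itemize}
\end{theorem}

\begin{proof}
All the upper bounds follow from Proposition \ref{upper}, and the case $n=m=1$ is clear. For $n=m\geq2$, the bounds in (2) and (3) are attained by Proposition \ref{diagonal}.

For $n>m$, the bounds in (1) and (2) are attained by the field $X$ of Proposition \ref{darboux}. To prove (3) in this case, consider $X_\eps=X-\eps(x,0)$ with $\eps>0$ small. It still has $B(n,m)$ positive singular points. At each of them,
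\[
\dv X_\eps=e^{-k}\dv(e^kX_\eps)=-\eps,
\]
so they are all sinks.
\end{proof}

\begin{remark}\label{open}
We do not claim that the linear centers of Proposition \ref{diagonal} are centers, so Theorem \ref{main} does not settle the problem in \cite{Gas} for equal degrees. It shows that any improvement of the upper bound in \cite{CGM1} must use more than the sign of the Jacobian and the vanishing of the divergence at the centers. For instance, there are quartic vector fields with nine linear centers, while a Hamiltonian quartic field has at most eight.
\end{remark}

\end{document}
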